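\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Logical limit laws for geometric random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place $n$ independent uniform points on a closed Riemannian manifold, or on a flat torus with an arbitrary norm, and join points at distance less than $r_n$ with a fixed probability $p$. For radii bounded away from the size of the space, we determine exactly which sequences $r_n$ give a first-order zero-one law and which give a convergence law. This covers every dimension and every $p$, except for the circle with $p=1$. If a ball of radius $r_n$ contains $\lambda_n$ points on average, both laws break down at $\lambda_n=(1+o(1))\log n$ when $p<1$, and as soon as $\lambda_n\neq o(\log n)$ when $p=1$. Beyond this point some sentence has probability oscillating between $0$ and $1$. In particular, although the infinite geometric random graph has an almost sure theory, its finite samples have no limiting theory.
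\end{abstract}

\maketitle

\section{Introduction}

Random geometric graphs go back to Gilbert \cite{Gil}, and are the standard model of a network in which only nearby nodes can be linked (see \cite{Pen}). Their countably infinite version is due to Bonato and Janssen \cite{BJ}. The infinite graph has an almost sure first-order theory \cite{AFKP}. Ben-Neria, Kaplan and Zou \cite{BKZ} showed that for many spaces, such as spheres and flat tori, this theory is an invariant of the space, and that it is tame: it is NTP$_2$, with burden at most the dimension.

For the Rado graph, the theory of the infinite object is also the limit of the theories of the finite random graphs. This is the zero-one law of \cite{GKLT,Fag}. The aim of this paper is to find out what becomes of that law in the presence of geometry. We work with the following spaces.

\begin{defn}
A \emph{space} is a metric space $X$ of one of two kinds. We write $|xy|$ for its metric, $d\geq1$ for its dimension and $\mu$ for its normalized volume.
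\begin{itemize}
\item $X$ is a closed connected smooth Riemannian manifold. We put $r_X:=\min_x\max_y|xy|$.
\item $X$ is the torus $\RR^d/\ZZ^d$ with the metric induced by an arbitrary norm. We put $r_X:=\frac12\min\{\|v\|:0\neq v\in\ZZ^d\}$.
\end{itemize}
Let $B_t(x)$ be the open ball and $\omega:=\lim_{t\to0}\mu(B_t(x))/t^d$, which does not depend on $x$.
\end{defn}

\begin{defn}
Fix a space $X$, a number $p\in(0,1]$ and radii $0<r_n\leq\bar r<r_X$. The graph $G_n$ has as vertices $n$ independent $\mu$-random points. Pairs at distance less than $r_n$ are joined independently with probability $p$. We call $G_n$ \emph{hard} if $p=1$ and \emph{soft} if $p<1$, and we put
\[
\lambda_n:=\omega\,n\,r_n^d,\qquad
\tau:=\begin{cases}0&\text{if }p=1,\\1&\text{if }p<1.\end{cases}
\]
The \emph{convergence law} holds if $\PP(G_n\vDash\phi)$ converges for every first-order sentence $\phi$ in the language of graphs. The \emph{zero-one law} holds if, moreover, every limit is $0$ or $1$.
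\end{defn}

Our main result, Theorem \ref{thm:main}, is a complete classification. If $(d,p)\neq(1,1)$, then the convergence law holds if and only if
\[
\limsup_{n\to\infty}\frac{\lambda_n}{\log n}\leq\tau
\qquad\text{and}\qquad
\lim_{n\to\infty}n\lambda_n^k\text{ exists in }[0,\infty]\text{ for every }k\geq1.
\]
The zero-one law holds if and only if, in addition, each of these limits is $0$ or $\infty$. No regularity of the sequence $r_n$ is assumed. When the first condition fails, there is a sentence whose probability has lower limit $0$ and upper limit $1$. This includes constant radius, the setting of \cite{BKZ}. Note that the transition is not where isolated vertices disappear, which is at $p\lambda_n\sim\log n$, and that it jumps at $p=1$.

In Section \ref{sec:sparse} we prove the limit laws below the transition. The one delicate point is that, in this range, curvature creates no local configuration which is impossible in Euclidean space (Lemma \ref{lem:flat}).

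In Section \ref{sec:size} we reduce non-convergence to a rigidity statement, Theorem \ref{thm:rigid}. It says that after naming the elements of a tiny definable set, which carries any prescribed structure, formulas of bounded quantifier rank tell the vertices of a whole ball apart, up to bounded ambiguity. The graph can express that this has happened, and it can only happen if the named set is not too small. In this way a sentence can estimate $\log^*n$.

Section \ref{sec:soft} proves rigidity for soft graphs, where the edges supply random bits. Section \ref{sec:hard} proves it for hard graphs. There the edges are determined by the positions, and we extract random bits from the emptiness of small cells cut out by spheres. In the last section we put the pieces together.

\begin{remark}
Zero-one laws for Gilbert's model were first studied by McColm \cite{McC}, who proved them for hard graphs on the circle. This is the case we exclude. In higher dimensions there is a manuscript of Agarwal and Spencer \cite{AS} on undecidability and the zero-one law on the torus, and unpublished work of Haber and M\"uller. We know these two only at second hand. The closest recent work is that of Haber, Mirabi and Shelah \cite{HMS} on first-order laws on the torus, which includes the window where the first edges appear. We have not been able to make a full comparison with it. We claim no priority for the very sparse range, where the component counts are classical \cite[Chapter 3]{Pen}, or for undecidability and the mere failure of the zero-one law at constant radius on a torus. To our knowledge, the non-convergence theorem and the location of the transition are new.

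Non-convergence by coding a small structure and reading off $\log^*$ of its size is an idea from \cite{CHS,SS}. Bounding the size of a graph by counting types is used in \cite{KPSV}. Identifying the vertices of a random graph by their neighbours in a small set goes back to \cite{BES}.
\end{remark}

\section{Sparse graphs}\label{sec:sparse}

From now on $X$, $p$ and $\bar r$ are fixed and $(d,p)\neq(1,1)$. We write $r,\lambda$ for $r_n,\lambda_n$, and $V$ for the vertex set. The positive constants $c,C$ may change from line to line. They, and the word ``bounded'', may depend on fixed data, but never on $n$, $r$ or a point of $X$. We write \emph{whp} for ``with probability tending to $1$''. The results of this section hold equally along subsequences.

We use the following without comment. For $t\leq\diam X$ we have $ct^d\leq\mu(B_t(x))\leq Ct^d$. An annulus of outer radius $t$ and width $s$ has measure at most $Cst^{d-1}$. Small balls $B_t(x)$ are $(1+O(t^2))$-bi-Lipschitz to balls in the \emph{model space}, which is Euclidean $\RR^d$ for a Riemannian manifold and the given normed space for a torus.

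In the \emph{Poisson model}, $V$ is instead a Poisson process of intensity $n\mu$.

\begin{fact}\label{fac:poisson}
If an event is determined by the vertices in a fixed set of measure $\theta\leq1/2$ and the edges among them, then its probability in $G_n$ is at most $C$ times its probability in the Poisson model.
\end{fact}

Indeed, the two models agree given the number $k$ of vertices in the set. The ratio of the two probabilities of $k$ is $\PP(\mathrm{Po}(n-n\theta)=n-k)/\PP(\mathrm{Po}(n)=n)$, which is bounded by Stirling's formula.

\begin{fact}[Gaifman; see \cite{EF}]\label{fac:gaifman}
Every sentence is equivalent to a Boolean combination of sentences of the form ``there are $s$ vertices, at pairwise graph distance more than $2\rho$, each of which satisfies $\psi(x)$ in the subgraph induced on its $\rho$-neighbourhood''.
\end{fact}

\begin{defn}
If $p<1$, let $\CC$ be the class of all finite connected graphs. If $p=1$, let $\CC$ be the class of finite connected graphs which can be realized by points of the model space, with adjacency meaning distance less than $1$.
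\end{defn}

\begin{lem}\label{lem:components}
Suppose $\limsup\lambda/\log n\leq\tau$. Let $H\in\CC$ have $k$ vertices and suppose $n\lambda^{k-1}\to\infty$. Then for every $s$, whp at least $s$ components of $G_n$ are isomorphic to $H$.
\end{lem}

\begin{proof}
As $r\to0$, we can choose at least $cn/\lambda$ disjoint balls of radius $(k+2)r$ and total measure at most $1/2$. Work in the Poisson model. We show that each ball, on the basis of its own contents, produces a component isomorphic to $H$ with probability at least $c\lambda^ke^{-\beta\lambda}$. Here $\beta$ is a constant, and $\beta<1$ if $p<1$.

Let $p=1$. After a slight dilation and perturbation, a realization of $H$ consists of distinct points with no distance equal to $1$, so it is stable under small perturbations. Scale it by $r$ and put one of its points at the centre of the ball. Ask for exactly one vertex within $\epsilon r$ of each of its points, for a small fixed $\epsilon$, and for no other vertex in the ball. This has probability at least $c\lambda^ke^{-C\lambda}$.

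Let $p<1$. Ask for exactly $k$ vertices within $\epsilon r$ of the centre, inducing $H$ and having no other neighbours. The number of other neighbours is Poisson with mean at most $(1+o(1))(1+\epsilon)^d(1-(1-p)^k)\lambda$. So we can take any $\beta>\epsilon^d+(1+\epsilon)^d(1-(1-p)^k)$, and this bound is less than $1$ for small $\epsilon$.

The balls are independent, and the expected number of successes is at least $cn\lambda^{k-1}e^{-\beta\lambda}$. This is at least $cn\lambda^{k-1}$ when $\lambda\leq1$, and at least $cne^{-\beta\lambda}$ when $\lambda\geq1$. Hence it tends to infinity, and Fact \ref{fac:poisson} finishes the proof.
\end{proof}

\begin{lem}\label{lem:flat}
Suppose $\lambda=O(\log n)$ and fix $\rho$. Then whp the $\rho$-neighbourhood of every vertex of $G_n$ induces a member of $\CC$.
\end{lem}

\begin{proof}
This is trivial for $p<1$, and for tori it follows by lifting to $\RR^d$. So let $X$ be Riemannian and $p=1$. Put $\eta:=r\log(1/r)$, and call a pair of vertices \emph{tight} if their distance is within $\eta r$ of $r$. The expected number of trees formed by $d+1$ tight pairs is at most
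\[
Cn(\lambda\eta)^{d+1}\leq C\lambda^{d+2}\,r\log^{d+1}(1/r)\to0.
\]
So whp every component of the graph of tight pairs has at most $d+1$ vertices.

Transfer a $\rho$-neighbourhood to $\RR^d$ by normal coordinates and scale by $1/r$. The resulting distances are $e_{uv}=|uv|/r+O(r^2)$. Consider a component $x_0,\dots,x_k$, $k\leq d$, of the tight pairs within this neighbourhood. Put $\sigma_{uv}=-1$ for edges of $G_n$ and $\sigma_{uv}=1$ for non-edges. For a small constant $\kappa>0$, the numbers $1+\kappa\sigma_{uv}$ are the squared side lengths of a nearly regular $k$-simplex. Let $A_0$ be its Gram matrix based at $x_0$. Let $A=M^{T}M$, where $M$ has columns $x_i-x_0$. The Gram matrix $A':=(1-t)A+tA_0$ has squared distances
\[
(1-t)e_{uv}^2+t(1+\kappa\sigma_{uv}).
\]
If $t=C'r^2$ with $C'$ large, these are less than $1$ for edges and greater than $1$ for non-edges.

As $k\leq d$, we can write $M=U\sqrt A$ where $U$ has orthonormal columns. Replace $M$ by $U\sqrt{A'}$. Since $\|\sqrt A-\sqrt{A'}\|\leq\|A-A'\|^{1/2}$ for positive semidefinite matrices, each point moves by $O(r)=o(\eta)$. Do this for every component. Pairs from different components are not tight, so they stay on the correct side of distance $1$.
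\end{proof}

\begin{thm}\label{thm:sparse}
Suppose $\limsup\lambda/\log n\leq\tau$.
\begin{enumerate}
\item If $n\lambda^k\to\infty$ for all $k$, then the zero-one law holds.
\item If $k\geq1$, $n\lambda^{k-1}\to\infty$ and $n\lambda^k\to a<\infty$, then the convergence law holds. If $a=0$, so does the zero-one law.
\item For each $k\geq1$ there is $c_k>0$ such that if $n\lambda^k\to a\in[0,\infty]$, then the probability that $G_n$ has a connected set of $k+1$ vertices tends to $1-e^{-c_ka}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Consider one of the sentences in Fact \ref{fac:gaifman}. If some vertex of some member of $\CC$ satisfies $\psi$ in its $\rho$-neighbourhood, the sentence is true whp by Lemma \ref{lem:components}. Otherwise it is false whp by Lemma \ref{lem:flat}.

(2) Here $\lambda\to0$, so the expected number of connected sets of $k+2$ vertices is $O(n\lambda^{k+1})\to0$. By the two lemmas, whp all components lie in $\CC$, and each member of $\CC$ with at most $k$ vertices occurs more than any fixed number of times.

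Let $H\in\CC$ have $k+1$ vertices. By rescaling and dominated convergence, $k+1$ given vertices induce a copy of $H$ with probability $(c_H+o(1))(k+1)!\,(\lambda/n)^k$, where $c_H>0$. For a fixed number of disjoint sets these events are independent. Given these events, the sets are all components with probability $1-O(\lambda)$. By the method of factorial moments, the numbers of components isomorphic to the various $H$ converge jointly to independent Poisson variables with means $c_Ha$.

By the Ehrenfeucht--Fra\"iss\'e game, the truth of a sentence of quantifier rank $q$ depends only on the numbers of components of each isomorphism type, truncated at $q$. This proves (2).

(3) Put $c_k:=\sum_Hc_H$. For $0<a<\infty$ use the proof of (2), for $a=0$ the first moment, and for $a=\infty$ Lemma \ref{lem:components}.
\end{proof}

\section{How to detect the number of vertices}\label{sec:size}

In this section we state the rigidity theorem and deduce non-convergence from it. Write $\log_jn$ for the $j$-fold iterated logarithm, $\log^*n$ for the least $j$ with $\log_jn\leq1$, and $N(v)$ for the set of neighbours of $v$.

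\begin{defn}
Let $\Pi\subseteq V$. We write $x\equiv^q_\Pi y$ if $x$ and $y$ satisfy the same formulas of quantifier rank at most $q$ with parameters from $\Pi$. A vertex is \emph{$q$-definable over $\Pi$} if it is the only solution of such a formula. The number of parameters in the formula is not restricted.
\end{defn}

\begin{lem}\label{lem:types}
\begin{enumerate}
\item The relation $\equiv^q_\Pi$ is defined by a formula in the language of graphs with a predicate for $\Pi$, and this formula depends only on $q$.
\item If $\equiv^q_\Pi$ has $N$ classes, then $\log^*N\leq\log^*(|\Pi|+1)+C_q$.
\item If every element of $\Pi'$ is $q$-definable over $\Pi$, and $x$ is $q'$-definable over $\Pi\cup\Pi'$, then $x$ is $(q+q'+1)$-definable over $\Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
That two tuples have the same atomic type over $\Pi$ is expressed with one universal quantifier over $\Pi$. Writing out $q$ rounds of back-and-forth gives (1). There are at most $2^{C_q(|\Pi|+1)}$ atomic types of $(q+1)$-tuples over $\Pi$, and each round exponentiates the bound once. This gives (2). For (3), replace each atomic formula $\theta(y,b)$, where $y$ is a variable and $b\in\Pi'$, by $\exists t\,(\delta_b(t)\wedge\theta(y,t))$, where $\delta_b$ defines $b$. Replace atomic sentences by their truth values.
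\end{proof}

\begin{defn}[Simple sets and codes]
A set of vertices is \emph{$K$-simple} if it is defined by a quantifier-free formula with at most $K$ parameters. We say that $A\subseteq V$ is a \emph{$K$-code for a graph $H$} in the following situations.
\begin{itemize}
\item If $p<1$: the set $A$ is $K$-simple and induces a copy of $H$.
\item If $p=1$: the set $A$ is $K$-simple, and there are $K$-simple sets $A',W$ as follows. Give each $w\in W$ the \emph{label} $(N(w)\cap A,N(w)\cap A')$. Form the graph whose vertices are the labels occurring at least twice, with distinct labels $(S,T)$ and $(S',T')$ adjacent if $(S,T')$ or $(S',T)$ occurs as a label. We require that this graph is isomorphic to $H$, and that the first coordinates of its vertices separate the points of $A$.
\end{itemize}
\end{defn}

In both cases $|A|\leq2^{|H|}$ and $|H|\leq n$. Up to equivalence there are finitely many quantifier-free formulas in $K+1$ variables, so first-order logic can quantify over $K$-simple sets. Since $H$ is interpreted in $G_n$, for every sentence $\alpha$ it can also say that $A$ is a $K$-code for a model of $\alpha$.

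The following theorem is proved in Sections \ref{sec:soft} and \ref{sec:hard}.

\begin{thm}[Rigidity]\label{thm:rigid}
For every $D$ there is $K$ such that the following holds whenever $\lambda\geq\sqrt{\log n}$ for large $n$. Let $z_n\in X$, and let $H_n$ be a graph with $\lfloor\log_4n\rfloor$ vertices. Then whp there is a set $\Pi$, the union of at most $K$ many $K$-codes for $H_n$ and at most $K$ further vertices, such that every $\equiv^K_\Pi$-class has at most $K$ elements in $B_{Dr}(z_n)$. Moreover, every fixed non-empty finite graph whp has a $K$-code.
\end{thm}

To use it, we need a definable set which is guaranteed to be large. This is where $\tau$ enters. A \emph{$k$-anchor} is an induced path on $k$ vertices if $p=1$, and a clique on $k$ vertices if $p<1$. Its \emph{neighbours} are the other vertices adjacent to at least one of its elements.

\begin{lem}\label{lem:anchor}
Suppose $\liminf\lambda/\log n>\tau$, possibly along a subsequence. Then there is $k\geq2$ such that whp every $k$-anchor has at least $\sqrt{\log n}$ neighbours. Also, there is $r_0>0$ such that for $r\leq r_0$ and any given $z$, whp $B_{kr}(z)$ contains a $k$-anchor.
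\end{lem}

\begin{proof}
Choose $\beta$ with $\beta\liminf\lambda/\log n>1$, and with $\beta<1$ if $p<1$. Condition on the positions of $k$ vertices which form an anchor. Let $\theta$ be the probability that a further vertex is a neighbour of it. We always have $n\theta\geq c\lambda$. We claim that if $k$ is large, then $n\theta\geq\beta\lambda$ whenever $n$ is large and $\lambda\leq\sqrt n$.

If $p=1$, the balls of radius $r/2$ around alternate vertices of the path are disjoint, so $n\theta\geq ck\lambda$ with $c$ independent of $k$. If $p<1$, fix $\epsilon$ and $k'$. The clique lies in a ball of radius $r$, so for large $k$ some $k'$ of its vertices lie in a ball of radius $\epsilon r$. As $r\to0$ in the range considered,
\[
n\theta\geq(1-o(1))(1-\epsilon)^d\bigl(1-(1-p)^{k'}\bigr)\lambda.
\]
Taking $\epsilon$ small and $k'$ large proves the claim.

The expected number of $k$-anchors is at most $Cn\lambda^{k-1}$. By Chernoff's bound and $\sqrt{\log n}=o(\lambda)$, the expected number with fewer than $\sqrt{\log n}$ neighbours is at most $Cn\lambda^{k-1}e^{-(1-o(1))\beta\lambda}$ when $\lambda\leq\sqrt n$, and at most $Cn\lambda^{k-1}e^{-c\lambda}$ otherwise. Both tend to $0$.

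For the last statement, if $p=1$ take $k$ balls of radius $r/10$ spaced $3r/4$ apart along a minimizing geodesic from $z$. Whp each contains a vertex. If $p<1$, the vertices in $B_{r/2}(z)$ induce an Erd\H os--R\'enyi graph whose order tends to infinity.
\end{proof}

\begin{fact}\label{fac:spectrum}
There is a sentence $\alpha$ in the language of graphs, with arbitrarily large finite models, such that for every finite model $H$ the number $\log^*|H|$ is within a bounded distance of a perfect square.
\end{fact}

Indeed, the towers of twos of square height form a set decidable in exponential time, so they form the spectrum of a sentence \cite{JS}. The usual coding of structures in graphs \cite[Section 5.5]{Hod} changes sizes only polynomially.

\begin{thm}\label{thm:dense}
If $\liminf\lambda/\log n>\tau$, then there is a sentence $\Phi$ with
\[
\liminf_n\PP(G_n\vDash\Phi)=0\qquad\text{and}\qquad\limsup_n\PP(G_n\vDash\Phi)=1.
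\]
\end{thm}

\begin{proof}
Take $k,r_0$ from Lemma \ref{lem:anchor}. Take $D\geq k+1$ with $Dr_0>\diam X$, and $K$ from Theorem \ref{thm:rigid}. Let $\Phi$ say that there are sets $Y$ and $\Pi$ such that:
\begin{itemize}
\item $Y$ is $V$, or $Y$ is the set of neighbours of a $k$-anchor;
\item $\Pi$ is the union of at most $K$ many $K$-codes for models of $\alpha$ and at most $K$ further vertices;
\item no $K+1$ elements of $Y$ are $\equiv^K_\Pi$-equivalent.
\end{itemize}
By Lemma \ref{lem:types}(1) this is first-order.

Let $n\to\infty$ through values for which $\alpha$ has a model $H_n$ with $\lfloor\log_4n\rfloor$ vertices, and fix $z\in X$. Whp some allowed $Y$ lies in $B_{Dr}(z)$: use an anchor if $r\leq r_0$, and $V$ otherwise. So $\Phi$ holds whp by Theorem \ref{thm:rigid}.

Now let $n\to\infty$ through values for which $\log^*n$ has the form $j^2+j$. Whp every allowed $Y$ has at least $\sqrt{\log n}$ elements. If $\Phi$ holds as well, then $\equiv^K_\Pi$ has at least $\sqrt{\log n}/K$ classes. By Lemma \ref{lem:types}(2), one of the coded models $H$ then satisfies
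\[
\log^*n-C\leq\log^*|H|\leq\log^*n.
\]
For large $j$ this contradicts Fact \ref{fac:spectrum}. So $\Phi$ fails whp.
\end{proof}

\section{Soft graphs}\label{sec:soft}

In this section $p<1$, and we put $p_0:=\min(p,1-p)$ and $z:=z_n$. Fix a small $r_0>0$. Let $\Omega:=B_{5r}(z)$ if $r\leq r_0$, and $\Omega:=X$ otherwise. Fix $k\geq2$ such that $X$ has an $(r_X-\bar r)/3$-net with $k$ points. For $u\in\Omega^k$ let
\[
f(u):=n\,\mu\bigl(B_r(u_1)\cap\dots\cap B_r(u_k)\bigr).
\]
We first find a definable set of logarithmic size.

\begin{lem}\label{lem:lens}
Suppose $\lambda\to\infty$, and let $T=M\log\lambda$ with $M>0$ fixed. Then whp there is a tuple $u\in\Omega^k$ of distinct vertices with $T<f(u)<2T$.
\end{lem}

\begin{proof}
Give $\Omega^k$ its normalized measure. The function $f$ is $(C\lambda/r)$-Lipschitz. It is at least $c\lambda$ when all $u_i$ lie in $B_{r/2}(z)$. If $r\leq r_0$, it vanishes when $|u_1u_2|>2r$. If $r>r_0$, it vanishes when each $u_i$ is within $(r_X-\bar r)/3$ of the $i$-th point of the net, because every point of $X$ is at distance at least $r_X$ from some other point. Each of these sets has measure at least $c$.

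Thus $g:=\min(\max(f,T),2T)$ takes each of the values $T$ and $2T$ on a set of measure at least $c$. The $L^1$ Poincar\'e inequality holds on $\Omega^k$ with constant $Cr$, since $\Omega$ is either uniformly bi-Lipschitz to a Euclidean ball of radius $r$, or a fixed closed connected manifold. Writing $\bar g$ for the mean of $g$, we get
\[
cT\leq\int|g-\bar g|\leq Cr\int|\nabla g|\leq C\lambda\cdot\operatorname{meas}\{T<f<2T\}.
\]
Whp $\Omega$ contains at least $c\lambda$ vertices. Given their number, they are independent and uniform in $\Omega$. Split them into disjoint $k$-tuples. Each tuple succeeds with probability at least $cT/\lambda$, so all fail with probability at most $e^{-cT}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid} for $p<1$]
We may assume $D\geq6$ and $Dr_0>\diam X$. Choose an $r/8$-net of $B_{Dr}(z)$ of bounded size, and call the balls of radius $r/4$ around its points \emph{patches}. Let $V'$ be the set of vertices in $B_{(D+2)r}(z)$. Whp $|V'|\leq C\lambda$ and every patch contains at least $c\lambda$ vertices.

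If $T<f(u)<2T$, then some patch contains a fixed proportion of the measure of $\bigcap_iB_r(u_i)$. The expected number of $k$-tuples of vertices in $\Omega$ is $O(\lambda^k)$. So for large $M$, Chernoff's bound and a union bound show that whp every tuple of distinct vertices in $\Omega$ with $T<f(u)<2T$ has at most $4T$ common neighbours, at least $cT$ of which lie in one patch. Here $c$ does not depend on $M$.

Choose such a tuple $u$ by Lemma \ref{lem:lens}, looking only at the positions. Condition on all positions and on the edges meeting $u$. The remaining edges are still independent. We put the $u_i$ into $\Pi$ and omit them from all sets below. Let $S$ be the set of common neighbours of $u$, and let $S_1:=S\cap P_0$, where the patch $P_0$ is chosen so that $|S_1|\geq cT$.

\begin{claim}
Whp every subset of $S_1$ is $K$-simple, for a bounded $K$.
\end{claim}

\begin{proof}
Choose $\epsilon>0$ with $p_0^{2\epsilon\log\lambda}=\lambda^{-1/2}$. Let $E\subseteq S_1$ and $E'\subseteq S$ be disjoint sets of size at most $\epsilon\log\lambda$. Each of the at least $c\lambda$ vertices in $P_0\setminus S$ is adjacent to all of $E$ and none of $E'$ with probability at least $\lambda^{-1/2}$, independently. There are at most $3^{4T}=\lambda^{O(1)}$ pairs $(E,E')$, so whp each pair has such a vertex.

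Given $S'\subseteq S_1$, split $S'$ and $S\setminus S'$ into boundedly many parts $E_a$ and $E'_b$ of the allowed size. Take a vertex $x_{ab}$ as above for each pair of parts. Then $S'=S\cap\bigcup_a\bigcap_bN(x_{ab})$.
\end{proof}

Choose $S_1\supseteq S_2\supseteq S_3\supseteq S_4$ with $|S_{j+1}|=\lceil\log^2|S_j|\rceil$, and put $m:=|H_n|$. Since $|S_1|=O(\log n)$, we have $\log|S_4|=O(\log_5n)=o(m)$. The set $S_1\setminus S_2$ contains at least $c(\log\lambda)/m$ disjoint $m$-sets. Each induces $H_n$ with probability at least $p_0^{m^2}$, and $m^2=o(\log\log\lambda)$. So whp some $A\subseteq S_1\setminus S_2$ is a code for $H_n$. The same argument gives a code for any fixed graph. We choose $A$ by looking only at the edges inside $S_1\setminus S_2$.

We now use the following observation. Let $Z,Z'$ be sets of vertices chosen independently of the edges between $Z$ and $Z'\setminus Z$. Suppose $|Z'|\to\infty$ and $|Z|\geq C_0\log|Z'|$, where $C_0=3/p_0$. Then whp every $x\in Z'\setminus Z$ which is at distance less than $r$ from all of $Z$ has a non-empty set of neighbours in $Z$, shared with no other element of $Z'\setminus Z$. Indeed, the probability of failure is at most $|Z'|^2(1-p_0)^{|Z|}$.

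Add to $\Pi$ the set $A$ and the parameters defining $S_1,\dots,S_4$. Apply the observation to $(Z,Z')=(A,S_4)$, $(S_4,S_3)$, $(S_3,S_2)$ and $(S_2,S_1)$. By Lemma \ref{lem:types}(3), every element of $S_1$ is definable over $\Pi$ with bounded rank.

Next apply it to $(S_1,V')$, which is allowed if $M$ is large. No vertex outside $V'$ has a neighbour in $S_1$. So every vertex in $P_0$ is $0$-definable over $S_1\cup\Pi$.

Finally apply it to $(V\cap P,V')$ for each patch $P$. If the centres of $P$ and $P'$ are within $r/2$, then every vertex in $P'$ is $0$-definable over $(V\cap P)\cup\Pi$. Every patch is reached from $P_0$ in boundedly many such steps. Hence every vertex in $B_{Dr}(z)$ is definable over $\Pi$ with bounded rank.
\end{proof}

\section{Hard graphs}\label{sec:hard}

In this section $p=1$ and $d\geq2$. Adjacency to $m$ named vertices no longer gives $m$ independent bits. Instead we use the named vertices to cut out $m$ disjoint thin tubes. A vertex $x$ is then identified by recording, for each tube, whether it is occupied at the place where it crosses the sphere of radius $r$ around $x$.

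\subsection{Frames}
We first isolate the geometry that we need.

\begin{defn}
Let $L\geq1$ and $\delta>0$. A \emph{frame} is a tuple $(w;z_1,\dots,z_d)$ of points of $X$ with $|wz_i|=r$ such that:
\begin{enumerate}
\item[(F1)] for all $u_i\in B_{\delta r}(z_i)$, the map $F_u(y):=(|yu_1|,\dots,|yu_d|)$ satisfies
\[
\|F_u(y)-F_u(y')\|_\infty\geq|yy'|/L\qquad\text{for }y,y'\in B_{\delta r}(w);
\]
\item[(F2)] for all $i$ and $u\in B_{\delta r}(z_i)$ there is a $1$-Lipschitz path $\gamma:[-\delta r,\delta r]\to X$ with $\gamma(0)=u$, called a \emph{radial path}, such that
\[
|y\gamma(s)|-|y\gamma(t)|\geq(t-s)/2\qquad\text{for }s<t\text{ and }y\in B_{\delta r}(w).
\]
\end{enumerate}
\end{defn}

A frame remains a frame when $\delta$ is decreased. We note two consequences of (F1).
\begin{enumerate}
\item[(F3)] For $t\leq\delta r$, the set $F_u(B_t(w))$ contains the open cube of radius $t/L$ around $F_u(w)$. The map $F_u$ distorts $d$-dimensional measure on $B_{\delta r}(w)$ by a bounded factor.
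\item[(F4)] For distinct $y,y'\in B_{\delta r}(w)$ there is $i$ such that, possibly after exchanging $y$ and $y'$, we have $|yu|-|y'u|\geq|yy'|/L$ for all $u\in B_{\delta r}(z_i)$.
\end{enumerate}
Here (F3) follows from invariance of domain, as $F_u$ is bi-Lipschitz. For (F4), if every $B_{\delta r}(z_i)$ contained a point $u_i$ with $\bigl||yu_i|-|y'u_i|\bigr|<|yy'|/L$, then (F1) would fail. The sign is constant because balls are connected.

\begin{lem}\label{lem:frames}
\begin{enumerate}
\item There are $L,\delta$ such that for all $r\leq\bar r$ and $z\in X$ there is a frame $(z;w_1,\dots,w_d)$, together with a frame $(w_i;z,z_{i2},\dots,z_{id})$ for each $i$.
\item For every $\delta>0$ there is $\kappa>0$ with the following property. If $r\leq\bar r$ and $|yz|\geq\delta r$, then for some $u\in B_{3r}(z)$ one of $|uy|,|uz|$ is at most $(1-\kappa)r$ and the other is at least $(1+\kappa)r$.
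\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $X$ is a torus. For small $\delta$ all the relevant distances can be computed in $\RR^d$, as $\bar r<r_X$. The norm is differentiable almost everywhere. Its differentials span the dual space, since otherwise it would be constant in some direction. Choose unit vectors $e_1,\dots,e_d$ at which it has independent differentials $\xi_1,\dots,\xi_d$. By convexity, all subgradients at points near $e_i$ are near $\xi_i$. So near $e_i$ the norm differs from $\xi_i$ by a function with arbitrarily small Lipschitz constant. Hence $(w;w+re_1,\dots,w+re_d)$ and $(w;w-re_1,\dots,w-re_d)$ are frames for suitable $L,\delta$, with straight radial paths. Use the first kind at $z$ and, after reordering, the second kind at $w_i$.

Suppose $X$ is Riemannian. Call a pair $(z,w)$ at distance $r$ \emph{good} if $w$ is not in the cut locus of $z$. This condition is symmetric and open, and the distance is smooth near a good pair. As $r<r_X$, some minimizing geodesic from $z$ is longer than $r$, so $z$ belongs to a good pair. By openness, any good pair $(z,w)$ extends to $d$ good pairs at $z$ whose geodesics have independent initial directions. These directions are minus the gradients at $z$ of the distances to the other endpoints. Continuity of the gradient now gives (F1) for suitable $L,\delta$. It also gives (F2), with the integral curves of minus the gradient of the distance from $z$ as radial paths. We apply this first at $z$, and then at each $w_i$ starting from the pair $(w_i,z)$.

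The constants can be chosen locally uniformly in $(z,r)$, and hence uniformly on $X\times[r_0,\bar r]$ for any $r_0>0$. For $r\leq r_0$ with $r_0$ small, the rescaled metric on $B_{4r}(z)$ is smoothly close to the Euclidean one, and orthonormal directions give uniform constants.

(2) If $|yz|\geq2r$, take $u=z$. For the remaining pairs it is enough to show that distinct points have distinct closed $r$-balls, both in $X$ and in the model space. Indeed, a point in only one of the two balls can be moved slightly towards the centre of that ball. Uniformity then follows by compactness, treating small $r$ by comparison with the model space as above.

The assertion is clear in a normed space, and follows for tori by lifting. Let $X$ be Riemannian, and suppose that $y,z$ have the same closed $r$-ball. Take $w$ with $|zw|>r$, and take $u$ on a minimizing geodesic from $z$ to $w$ with $|zu|=r$. Then $u$ is a point of the common ball nearest to $w$. So $|yw|=r+|uw|$ and $|yu|=r$. Geodesics do not branch, so $y=z$.
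\end{proof}

Fix $L$ and $\delta<1/100$ as in the lemma, with $\delta$ so small that $d+1$ balls of radius $2\delta\bar r$ have total measure at most $1/2$. Fix a corresponding $\kappa\leq\delta$, and put $\epsilon:=\kappa/(100L)$.

\emph{For the rest of this section we multiply the metric by $n^{1/d}$.} The threshold becomes $R:=n^{1/d}r=(\lambda/\omega)^{1/d}$, which tends to infinity. The measure $\nu:=n\mu$ gives a ball of radius $t\leq R$ a mass between $ct^d$ and $Ct^d$. For vertices, the relation $|xy|<R$ is quantifier-free definable. \emph{Simple} means $K$-simple for a bounded $K$, and likewise for codes.

We work in the Poisson model. Every failure below is covered by a union of events, each determined by the vertices in at most $d+1$ fixed balls of radius $2\delta R$, whose probabilities sum to $o(1)$. So the conclusions transfer to $G_n$ by Fact \ref{fac:poisson}.

\subsection{Simple sets and regular vertices}

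\begin{lem}\label{lem:carve}
Let $z\in X$ and $1\leq h\leq\epsilon R$. With probability at least $1-Ce^{-cR}$ there are simple sets $Q_z$ and $P$ with
\[
V\cap B_{\kappa R/2}(z)\subseteq Q_z\subseteq B_{\delta R}(z),\qquad V\cap B_h(z)\subseteq P\subseteq B_{10Lh}(z).
\]
\end{lem}

\begin{proof}
With the stated probability there is a bounded set of vertices which comes within $\kappa R/2$ of every point of $B_{3R}(z)$. Keep those of its elements $b$ for which $\bigl||bz|-R\bigr|\geq\kappa R/2$. Let $Q_z$ be the set of vertices $y$ such that $|by|<R\iff|bz|<R$ for all these $b$. The first inclusion follows from the triangle inequality, and the second from Lemma \ref{lem:frames}(2).

Take the frames of Lemma \ref{lem:frames}(1) and fix $i$. By (F3) for the frame at $w_i$, there are at least $cR/h$ points $u\in B_{\delta R/2}(w_i)$ with $|uz|=R$ and pairwise distances at least $20h$. Here we use $d\geq2$. For each $u$ let $\gamma$ be a radial path through it, for the frame at $z$. The balls $B_h(\gamma(-4h))$ and $B_h(\gamma(4h))$ both contain vertices with probability at least $1-e^{-ch}$, independently for different $u$. So with probability at least $1-e^{-cR}$ we find vertices $b_i,b_i'\in B_{\delta R}(w_i)$ with
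\[
R+h\leq|zb_i|\leq R+5h,\qquad|zb_i'|\leq R-h,\qquad|b_ib_i'|\leq10h.
\]
Let $P:=\{y\in Q_z:|yb_i'|<R\leq|yb_i|\text{ for all }i\}$. It contains $V\cap B_h(z)$. If $y\in P$, then $R\leq|yb_i|<R+10h$ for all $i$. So $\|F_b(y)-F_b(z)\|_\infty\leq9h$, and $|yz|<10Lh$ by (F1).
\end{proof}

\begin{defn}
A vertex $x$ is \emph{regular} if $B_1(x)$ contains no other vertex, and $B_1(y)$ contains a vertex for every point $y$ with $2\leq|xy|\leq4$.
\end{defn}

\begin{lem}\label{lem:regular}
A measurable set $E$ contains no regular vertex with probability at most $e^{-c\nu(E)}$.
\end{lem}

\begin{proof}
Regularity of $x$ depends only on the vertices in $B_5(x)$. A vertex added at a given point is regular with probability at least $c$: ask that its unit ball is otherwise empty, and that the balls of radius $1/2$ around a bounded $1/2$-net of the annulus are occupied. A set $E'$ of diameter less than $1$ contains at most one regular vertex. So by the Mecke formula it contains one with probability at least $c\nu(E')$.

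Using a maximal $1/3$-separated set, cut $E$ into pieces of diameter less than $1$. Colour them with boundedly many colours, so that pieces of the same colour are more than $10$ apart. Pieces of one colour behave independently, and some colour carries a fixed proportion of $\nu(E)$.
\end{proof}

\subsection{Rulers}
Throughout this subsection, fix a frame $(w;z,z_2,\dots,z_d)$.

\begin{defn}
For points $x,x'$, write $x\succ x'$ if $|yx|-|yx'|\geq1/L$ for all $y\in B_{\delta R}(w)$. Call $(x,x')$ a \emph{step} if $1\leq|yx|-|yx'|\leq30$ for all such $y$. A \emph{ruler of length $m$ at $z_j$} is a sequence of steps $(a_k,a_k')$, $1\leq k\leq m$, in $B_{\epsilon R}(z_j)$ with $a_k'\succ a_{k+1}$. The \emph{band of width $h$} is
\[
\Gamma_h:=\{y\in B_{\delta R}(w):\bigl||yz|-R\bigr|\leq h\}.
\]
\end{defn}

Suppose we are given rulers $(a_{jk},a'_{jk})_{k\leq m}$ at $z_j$ for $2\leq j\leq d$. They define pairwise disjoint tubes
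\[
\Theta_k:=\{y\in B_{\delta R}(w):|ya'_{jk}|<R\leq|ya_{jk}|\text{ for }2\leq j\leq d\}.
\]
For $h\leq\epsilon R$ and $x,x'\in B_h(z)$ put
\[
E_k(x,x'):=\{y\in\Theta_k:|yx'|<R\leq|yx|\}.
\]
Let $\mathrm{word}(x,x')\in\{0,1\}^m$ record which of these $m$ sets contain a vertex. Clearly $E_k(x,x')\subseteq\Gamma_h$. The distances from a point of $E_k(x,x')$ to $z,z_2,\dots,z_d$ are all within $\epsilon R$ of $R$. So $E_k(x,x')\subseteq B_{\kappa R/2}(w)$ by (F1). Consequently, if all the points involved are vertices, each letter of the word is expressed by a single existential quantifier over $Q_w$.

\begin{lem}\label{lem:read}
Fix the rulers, a number $h\leq\epsilon R$ and a finite set $P\subseteq B_h(z)$. With probability at least $1-|P|^4e^{-cm}$ over the vertices in $\Gamma_h$, the following holds for all $x,x',v,v'\in P$. If $(x,x')$ is a step, and $x\succ v$ or $v'\succ x'$, then $\mathrm{word}(x,x')\neq\mathrm{word}(v,v')$.
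\end{lem}

\begin{proof}
Fix the four points and $k$. Put $E:=E_k(x,x')$ and $E':=E_k(v,v')$. By (F1) with $u=(x,a_{2k},\dots,a_{dk})$, the diameter of $E$ is at most $30L$, so $\nu(E)\leq C$.

Consider the points $y\in B_{\delta R}(w)$ which satisfy $R\leq|ya_{jk}|<R+1$ for all $j$, and also
\[
R\leq|yx|<R+1/L\quad\text{if }x\succ v,\qquad R-1/L\leq|yx'|<R\quad\text{otherwise}.
\]
They lie in $E$, by the definition of a step. They do not lie in $E'$, because $|yv|<R$ in the first case and $|yv'|\geq R$ in the second. By (F3) they form a set of measure at least $c$. So $\nu(E\setminus E')\geq c$.

If $\nu(E'\setminus E)\geq1$, then with probability at least $c$ the set $E$ is empty of vertices and $E'$ is not. Otherwise $\nu(E')\leq C$, and with probability at least $c$ the reverse happens. Thus the $k$-th letters differ with probability at least $c$. These events are independent for different $k$, since the tubes are disjoint. A union bound finishes the proof.
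\end{proof}

The first rulers will be codes.

\begin{lem}\label{lem:plant}
Suppose $\lambda\geq\sqrt{\log n}$. Let $2\leq j\leq d$, and let $H$ be a graph on $\{1,\dots,m\}$ with $1\leq m\leq\log_4n$. There is a rule, depending only on the vertices outside $\Gamma_{\sqrt R/4}$, which whp selects a code $A$ for $H$ containing a ruler of length $\lfloor m/2\rfloor$ at $z_j$.
\end{lem}

\begin{proof}
Let $\gamma$ and $\gamma'$ be radial paths through $z_j$ and $z$. We make one trial for each integer $1\leq t\leq R^{1/4}$. For $1\leq k,l\leq m$ put
\[
u_k:=\gamma(t\sqrt R+6k),\qquad u'_l:=\gamma'(t\sqrt R+6l).
\]
By (F3) there is $y_{kl}\in B_{\delta R/2}(w)$ at distance $R-3/2$ from both $u_k$ and $u_l'$, and at distance $R$ from each $z_i$ with $i\neq j$, $2\leq i\leq d$. By (F2),
\begin{equation}\label{eq:grid}
|y_{kl}u_{k'}|\leq R-3/2\ \text{ if }k'\geq k,\qquad|y_{kl}u_{k'}|\geq R+3/2\ \text{ if }k'<k,
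\end{equation}
and likewise for the $u'_{l'}$. In particular the $y_{kl}$ are at least $3$ apart. By (F1) they lie within $6Lm$ of $y_{11}$.

Let $h:=8Lm$, and consider the three balls of radius $10Lh$ around $u_1$, $u_1'$ and $y_{11}$. The trial \emph{succeeds} if their vertices are exactly the following:
\begin{itemize}
\item one in each $B_{1/2}(u_k)$, forming a set $A$;
\item one in each $B_{1/2}(u_l')$, forming a set $A'$;
\item two in each $B_{1/2}(y_{kk})$, and one in $B_{1/2}(y_{kl})$ for each edge $kl$ of $H$ with $k<l$, forming a set $W$.
\end{itemize}
This has probability at least $e^{-Cm^d}=R^{-o(1)}$.

By (F2), the centres used in different trials are at least $\sqrt R/2$ apart, and $|y_{11}z|\geq R+\sqrt R/2$. As $h=o(\sqrt R)$, all the balls are disjoint and avoid $\Gamma_{\sqrt R/4}$. So the trials are independent, and whp one of them succeeds. The rule selects $A$ from the first success.

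Whp the conclusion of Lemma \ref{lem:carve} holds with this $h$ at all $O(R^{1/4})$ centres. Then $A,A',W$ are simple. By \eqref{eq:grid}, the label of a vertex near $y_{kl}$ consists of the final segments of $A$ and $A'$ starting at $k$ and $l$. So $A$ is a code for $H$. By (F2), consecutive elements of $A$ form steps, which gives the ruler.
\end{proof}

\subsection{Propagation}

\begin{proof}[Proof of Theorem \ref{thm:rigid} for $p=1$]
The last statement of the theorem follows from Lemma \ref{lem:plant}. For the main one, put
\[
h_0:=\epsilon R/(20L),\qquad h_{s+1}:=\log^2h_s.
\]
Each $h_s$ tends to infinity, and $h_5=O((\log_5n)^2)=o(\log_4n)$.

Call a set of vertices \emph{named} if all its elements are definable with bounded rank over one set $\Pi$, which consists of boundedly many codes for $H_n$ and boundedly many further vertices. A union of boundedly many named sets is named. By Lemma \ref{lem:types}(3), so is a set of vertices definable with bounded rank over a named set.

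\begin{claim}\label{cla:named}
For $0\leq s\leq4$ and any given $z\in X$, whp the set of regular vertices in $B_{h_s}(z)$ is named.
\end{claim}

\begin{proof}
We use downward induction on $s$. Take frames $(z;w_1,\dots,w_d)$ and $(w_i;z,z_{i2},\dots,z_{id})$, and put $h:=20Lh_s$. Fix $i$, and use the notation of the previous subsection for the frame at $w_i$.

We first find, whp, a named ruler of length at least $ch_{s+1}$ at each $z_{ij}$, selected without looking at the band $\Gamma_h$. If $s=4$, this is Lemma \ref{lem:plant} for $H_n$, since $h\leq\sqrt R/4$. If $s<4$, take a radial path $\gamma$ through $z_{ij}$, and consider the unit balls around $\gamma(26k)$ for $1\leq k\leq h_{s+1}/27$. Their centres are at least $13$ apart. So they contain regular vertices independently, each with probability at least $c$ by Lemma \ref{lem:regular}. Group the balls into consecutive pairs. Whp at least $ch_{s+1}$ pairs have a regular vertex in both balls. These vertices form a ruler by (F2), and it is named by the induction hypothesis at $z_{ij}$.

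Whp the set $P^+:=V\cap B_h(z)$ has at most $Ch_s^d$ elements. Condition on the vertices outside $\Gamma_h$, which fixes $P^+$ and the rulers. Shorten the rulers to a common length. Then the conclusion of Lemma \ref{lem:read} for $P^+$ fails with probability at most
\[
Ch_s^{4d}e^{-c\log^2h_s}\to0.
\]
So whp it holds for every $i$. We write $\mathrm{word}_i$ and $\succ_i$ for the notions belonging to the frame at $w_i$. By Lemma \ref{lem:carve}, whp the sets $Q_{w_i}$ exist, and there is a simple set $P$ with $V\cap B_{2h_s}(z)\subseteq P\subseteq P^+$.

Let $x\in B_{h_s}(z)$ be regular. For each $i$ take a radial path $\gamma$ through $x$, for the frame at $w_i$. The points $\gamma(\pm4)$ are at distance between $2$ and $4$ from $x$. So there are vertices $x_i^\pm\in B_1(\gamma(\pm4))$. They lie in $P$, and both $(x,x_i^+)$ and $(x_i^-,x)$ are steps. Consider the following condition on a vertex $v\in P$:
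\[
\bigwedge_{i\leq d}\Bigl(\exists t\in P\ \ \mathrm{word}_i(v,t)=\mathrm{word}_i(x,x_i^+)\ \ \wedge\ \ \exists t\in P\ \ \mathrm{word}_i(t,v)=\mathrm{word}_i(x_i^-,x)\Bigr).
\]
The words on the right of the equalities are fixed strings. So this is a formula of quantifier rank $2$, whose parameters are the ruler vertices and the parameters of $P$ and of the $Q_{w_i}$. It is satisfied by $x$. If $v\neq x$, then $|xv|\geq1$ by regularity. By (F4) for the frame at $z$, there is $i$ with $x\succ_iv$ or $v\succ_ix$. By Lemma \ref{lem:read}, the first or the second conjunct for this $i$ fails, respectively. So the formula defines $x$.
\end{proof}

Now fix any $z\in X$ and frames as above, and put $h':=h_0/(2L)$, a fixed multiple of $R$. By Claim \ref{cla:named}, whp the regular vertices in the balls $B_{h_0}(w_i)$ are named.

Condition on the vertices in $B_{h'}(z)$. Whp there are at most $CR^d$ of them. Let $y,y'$ be two of them with $|yy'|\geq R^{-1/2}$. By (F4), after possibly exchanging them, there is $i$ such that every vertex in
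\[
E:=\{u\in B_{h_0}(w_i):R\leq|yu|<R+R^{-1/2}/L\}
\]
is adjacent to $y'$ and not to $y$. Apply (F3) to the frame at $w_i$ and the tuple $(y,z_{i2},\dots,z_{id})$. The image of $B_{h_0}(w_i)$ contains the cube of radius $h'$ around $(R,\dots,R)$. Hence $\nu(E)\geq cR^{d-3/2}\geq c\sqrt R$. By Lemma \ref{lem:regular} and a union bound, whp every such pair $y,y'$ is distinguished by adjacency to a named vertex.

It follows that, for a suitable $\Pi$ and a bounded $q$, any two $\equiv^q_\Pi$-equivalent vertices in $B_{h'}(z)$ are within $R^{-1/2}$ of each other. The expected number of sets of four vertices in this ball which are pairwise that close is at most $CR^d\cdot R^{-3d/2}\to0$. So whp every class has at most three elements in $B_{h'}(z)$. Finally, cover $B_{DR}(z_n)$ by boundedly many balls of radius $h'$, and take the union of the corresponding sets $\Pi$.
\end{proof}

\section{Limit laws}

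We can now prove the classification announced in the introduction.

\begin{thm}\label{thm:main}
Let $X$ be a space of dimension $d$, let $p\in(0,1]$ with $(d,p)\neq(1,1)$, and let $0<r_n\leq\bar r<r_X$. Then $G_n$ satisfies the convergence law if and only if
\begin{enumerate}
\item[(a)] $\limsup_n\lambda_n/\log n\leq\tau$, where $\tau=0$ if $p=1$ and $\tau=1$ if $p<1$; and
\item[(b)] for every integer $k\geq1$, the sequence $n\lambda_n^k$ has a limit in $[0,\infty]$.
\end{enumerate}
It satisfies the zero-one law if and only if, in addition, every limit in (b) is $0$ or $\infty$. If (a) fails, then the probability of some sentence has lower limit $0$ and upper limit $1$.
\end{thm}

\begin{proof}
Suppose (a) holds. If (b) holds, apply Theorem \ref{thm:sparse}(1) when all the limits are infinite. Otherwise apply Theorem \ref{thm:sparse}(2) to the least $k$ with a finite limit. This gives both laws as stated. Conversely, consider the sentence ``there is a connected set of $k+1$ vertices''. By Theorem \ref{thm:sparse}(3), applied along subsequences, its probability converges only if $n\lambda^k$ has a limit. It converges to $0$ or $1$ only if this limit is $0$ or $\infty$.

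Suppose (a) fails. If $\liminf\lambda/\log n>\tau$, we are done by Theorem \ref{thm:dense}. Otherwise take a subsequence $I$ along which $\liminf\lambda/\log n>\tau$, and take $k$ from Lemma \ref{lem:anchor} for $I$. Let $\psi$ say that some vertex has degree at least $k$ and that no component is a $k$-anchor. Along $I$ we have $\lambda\to\infty$, and $\psi$ holds whp.

There is also a subsequence $J$ along which (a) holds and $n\lambda^{k-1}$ either tends to infinity or is bounded. In the first case, whp some component is a $k$-anchor, by Lemma \ref{lem:components}. In the second, $\lambda\to0$ and $n\lambda^k\to0$, so whp no vertex has degree at least $k$. Thus $\psi$ fails whp along $J$.
\end{proof}

In the setting of \cite{BKZ} the threshold is $1$, and $G_n$ is the subgraph of the infinite geometric random graph induced on its first $n$ vertices.

\begin{coro}
Let $X$ be a space with $r_X>1$, let $r_n=1$, and suppose $(d,p)\neq(1,1)$. Then the probability of some sentence in $G_n$ has lower limit $0$ and upper limit $1$. Moreover, no recursive set of sentences contains all those whose probability tends to $1$ and omits all those whose probability tends to $0$.
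\end{coro}

\begin{proof}
The first statement is a case of Theorem \ref{thm:main}. For the second, take $K$ from Theorem \ref{thm:rigid}. Given a sentence $\beta$, consider the sentence ``there is a $K$-code for a non-empty model of $\beta$''. It holds whp if $\beta$ is true in some non-empty finite graph, and it never holds otherwise. By Trakhtenbrot's theorem (see \cite{EF}), it is undecidable which case occurs.
\end{proof}

In particular, on round spheres and flat Euclidean tori the tameness of the infinite graph is not inherited by its finite samples.

\begin{remark}
For Riemannian $X$, the bound $r_X$ cannot be raised when $p<1$. If $r>r_X$ is constant, then an open set of points is within distance $r$ of all of $X$. So each extension axiom of the Rado graph holds whp, and the zero-one law follows. For $p=1$ the bound cannot be raised when $r_X=\diam X$, for example when $X$ is homogeneous, since beyond it the graph is complete.
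\end{remark}

\begin{remark}
For $p<1$, Theorem \ref{thm:main} also holds for monadic second-order logic. There are finitely many monadic types of a given rank. The type of a graph is determined by the numbers of its components of each type, truncated at a bound depending on the rank. Since $\CC$ contains every finite connected graph, Lemma \ref{lem:components} and the proof of Theorem \ref{thm:sparse}(2) give the positive statements. The negative ones are already witnessed by first-order sentences.
\end{remark}

Our argument for hard graphs needs a frame at every point of $X$, so it leaves the following open.

\begin{question}
Let $X$ be a closed Riemannian manifold of dimension at least $2$, and let $r$ be constant with $r_X\leq r<\diam X$. Does the convergence law fail for the hard graph?
\end{question}

\begin{thebibliography}{GKLT}

\bibitem[AFKP]{AFKP} N. Ackerman, C. Freer, A. Kruckman and R. Patel, \emph{Properly ergodic structures}, preprint, 2017.

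\bibitem[AS]{AS} A. Agarwal and J. Spencer, \emph{Undecidable statements and the zero-one law in random geometric graphs}, unpublished manuscript.

\bibitem[BES]{BES} L. Babai, P. Erd\H os and S. Selkow, \emph{Random graph isomorphism}, SIAM J. Comput. 9 (1980).

\bibitem[BKZ]{BKZ} O. Ben-Neria, I. Kaplan and T. Zou, \emph{The model theory of geometric random graphs}, arXiv:2303.11292.

\bibitem[BJ]{BJ} A. Bonato and J. Janssen, \emph{Infinite random geometric graphs}, Ann. Comb. 15 (2011).

\bibitem[CHS]{CHS} K. Compton, C. W. Henson and S. Shelah, \emph{Nonconvergence, undecidability, and intractability in asymptotic problems}, Ann. Pure Appl. Logic 36 (1987).

\bibitem[EF]{EF} H.-D. Ebbinghaus and J. Flum, \emph{Finite model theory}, Springer, 1995.

\bibitem[Fag]{Fag} R. Fagin, \emph{Probabilities on finite models}, J. Symbolic Logic 41 (1976).

\bibitem[Gil]{Gil} E. N. Gilbert, \emph{Random plane networks}, J. Soc. Indust. Appl. Math. 9 (1961).

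\bibitem[GKLT]{GKLT} Y. Glebskii, D. Kogan, M. Liogon'kii and V. Talanov, \emph{Range and degree of realizability of formulas in the restricted predicate calculus}, Cybernetics 5 (1969).

\bibitem[HMS]{HMS} S. Haber, M. Mirabi and S. Shelah, \emph{First-order laws for random geometric graphs on the torus}, arXiv:2609.26230.

\bibitem[Hod]{Hod} W. Hodges, \emph{Model theory}, Cambridge University Press, 1993.

\bibitem[JS]{JS} N. Jones and A. Selman, \emph{Turing machines and the spectra of first-order formulas}, J. Symbolic Logic 39 (1974).

\bibitem[KPSV]{KPSV} J. H. Kim, O. Pikhurko, J. Spencer and O. Verbitsky, \emph{How complex are random graphs in first order logic?}, Random Structures Algorithms 26 (2005).

\bibitem[McC]{McC} G. McColm, \emph{First order zero-one laws for random graphs on the circle}, Random Structures Algorithms 14 (1999).

\bibitem[Pen]{Pen} M. Penrose, \emph{Random geometric graphs}, Oxford University Press, 2003.

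\bibitem[SS]{SS} S. Shelah and J. Spencer, \emph{Zero-one laws for sparse random graphs}, J. Amer. Math. Soc. 1 (1988).

\end{thebibliography}
\end{document}
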